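\documentclass[reqno,11pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ve}{\varepsilon}

\begin{document}

\title[Vacuum in a Large External Potential]{Stability and Instability of Vacuum for the Boltzmann Equation with Large External Potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the cutoff Boltzmann equation with hard potentials near vacuum in $\R^3$, under a stationary external potential of arbitrary size. If the trajectories obey a weak escape estimate, then small data, and also large-amplitude data of small mass, give global bounded solutions which decay and scatter. We prove the escape estimate for all repulsive central potentials in our class, for a class of non-central repulsive potentials, and for some potentials with periodic orbits. On the other hand, a gas placed in a well has no global bounded evolution, however small its mass. For a piecewise monotone central potential, the vacuum is therefore stable exactly when the force is nowhere attractive.
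\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the Cauchy problem
\begin{equation}\label{BE}
\partial_tF+v\cdot\nabla_xF-\nabla\Phi(x)\cdot\nabla_vF=Q(F,F),\qquad F(0,x,v)=F_0(x,v),
\end{equation}
where $F(t,x,v)\ge0$ describes a gas of finite mass and $(x,v)\in\R^3\times\R^3$. The collision operator is $Q(f,g)=Q_+(f,g)-\nu(f)g$, with
\[
Q_+(f,g)=\int_{\R^3}\int_{\Sp}B\,f(u')g(v')\dd\omega\dd u,\qquad
\nu(f)=\int_{\R^3}\int_{\Sp}B\,f(u)\dd\omega\dd u,
\]
and $v'=v-[(v-u)\cdot\omega]\omega$, $u'=u+[(v-u)\cdot\omega]\omega$. We work with the cutoff kernels
\begin{equation}\label{kernel}
B=|v-u|^\gamma\,b\Big(\frac{|(v-u)\cdot\omega|}{|v-u|}\Big),\qquad 0\le\gamma\le1,\qquad 0<b(s)\le Cs\ \text{ on }(0,1].
\end{equation}
Hard spheres correspond to $\gamma=1$ and $b(s)=s$. The potential $\Phi\in C^2(\R^3)$ is given and satisfies
\begin{equation}\label{M}
M:=\sup_{x\in\R^3}\big\{|\Phi(x)|+\la x\ra|\nabla\Phi(x)|+|\nabla^2\Phi(x)|\big\}<\infty,
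\end{equation}
where $\la x\ra=(1+|x|^2)^{1/2}$. Conditions \eqref{kernel} and \eqref{M} are always in force, and $M$ may be large.

For $z=(x,v)$ let $Z(\tau)=Z(\tau;z)=(X(\tau),V(\tau))$ solve
\begin{equation}\label{char}
X'=V,\qquad V'=-\nabla\Phi(X),\qquad Z(0)=z.
\end{equation}
This flow preserves Lebesgue measure and the energy $H=\frac12|v|^2+\Phi(x)$. Put
\[
w(x,v)=(\la x\ra+|v|)^5e^{|v|}.
\]
A \emph{mild solution} on $[0,T)$ is a Borel function $F\ge0$ such that $wF$ is bounded on compact time intervals and
\begin{equation}\label{mild}
F(t,Z(t;z))=F_0(z)+\int_0^tQ(F,F)(s,Z(s;z))\dd s\qquad\text{for all }t,z.
\end{equation}
Every Borel datum $F_0\ge0$ with $wF_0$ bounded has a unique mild solution on a maximal interval $[0,T_*)$, and this solution conserves mass and energy; see Theorem \ref{thm:local}.

When $\Phi=0$, global existence near vacuum is the theorem of Illner-Shinbrot \cite{IS}, which rests on the iteration of Kaniel-Shinbrot \cite{KS}. It has been extended in many directions; see \cite{BT,BGGL} for weighted $L^\infty$ data and \cite{CSZ,HJKL} for data in critical spaces. With a force, local solutions were constructed by Asano \cite{Asano1}, and global solutions near vacuum by Bellomo-Lachowicz-Palczewski-Toscani \cite{BLPT} under a time integrability condition on the force. Small self-consistent fields which decay in time were treated by Guo \cite{Guo}, Duan-Yang-Zhu \cite{DYZ2} and recently Cao-Li \cite{CL}. Duan-Yang-Zhu \cite{DYZ1} allowed strong forces, under a structural condition on the characteristics which keeps the pointwise estimates of the force-free theory available. General large potentials are better understood near the Maxwellian $e^{-H}$ on a torus or in a bounded domain, by the works of Kim \cite{Kim}, Wang-Wang \cite{WW} and Kim-Lee \cite{KL}. There the decay comes from the linearized collision operator, which vanishes at vacuum. To our knowledge, the stability of vacuum has remained open even for a single smooth bump $\Phi$ of compact support.

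There are two obstacles. First, the classical proof uses that $e^{-|x-tv|^2}$ is both a solution of the transport equation and a local Maxwellian. For a general potential no decaying function has both properties. Second, the flow \eqref{char} may have rest points, periodic orbits and caustics, so the usual $t^{-3}$ dispersive estimate fails.

We replace that estimate by a much coarser one. We say that $\Phi$ satisfies the \emph{escape estimate with exponent $\kappa$} if there is a constant $K$ such that
\begin{equation}\label{escape}
\big|\{v:\ |v|\le U,\ |X(\tau;x,v)|\le R\}\big|\le KU^3\Big(\frac{R^2}{(R+|x|)(R+|x|+\tau)}\Big)^{\kappa}
\end{equation}
for all $x\in\R^3$, $\tau\ge0$ and $R,U\ge1$. Free motion has $\kappa=\frac32$. Write
\[
\zeta(t,x)=\la x\ra(\la x\ra+t).
\]
The first result is the following.

\begin{theorem}\label{thm:main}
Assume \eqref{escape} with $\frac3{3+\gamma}<\kappa\le\frac32$, and let $\frac12<\sigma<\frac{(3+\gamma)\kappa}6$. For every $A_0>0$ there are $m_0>0$ and $A_1>0$ such that, if $F_0\ge0$ and
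\[
\|wF_0\|_\infty\le A_0,\qquad \|F_0\|_{L^1}\le m_0,
\]
then the mild solution of \eqref{BE} is global and satisfies
\begin{equation}\label{decay}
\|e^{|v|}F(t)\|_\infty\le A_1,\qquad \int_{\R^3}e^{|v|/2}F(t,x,v)\dd v\le C_0A_0\,\zeta(t,x)^{-\sigma}
\end{equation}
for all $t\ge0$ and $x\in\R^3$. As $t\to\infty$, $F(t,Z(t;\cdot))$ converges pointwise and in $L^r(\R^6)$ for every $1<r<\infty$. If $A_0\le\ve_0$, the condition on the mass can be dropped and $A_1=C_0A_0$. The positive constants $C_0,\ve_0$ depend only on $B,M,K,\kappa,\sigma$.
\end{theorem}

For hard spheres the condition is $\kappa>\frac34$. So the density of the collisionless gas need not be integrable in time. The next result verifies the hypothesis, with no restriction on the size of $\Phi$.

\begin{theorem}\label{thm:escape}
The escape estimate holds in the following cases.
\begin{itemize}
\item[(i)] With $\kappa=1$, if $\Phi=\phi(|x|)$ and $\phi'\le0$.
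\item[(ii)] With $\kappa=1$, if $\Phi$ has compact support, is invariant under rotations about the $x_3$-axis, and $x_1\partial_1\Phi+x_2\partial_2\Phi\le0$.
\item[(iii)] With every $\kappa<\frac32-\frac2\ell$, if $\Phi\in C^\infty$ and, for some $\mu>0$ and $3\le\ell\le4$,
\[
x\cdot\nabla\Phi\le0,\qquad |x\times\nabla\Phi|\le C\la x\ra^{-\ell},\qquad |\partial^\alpha\Phi|\le C_\alpha\la x\ra^{-\mu-|\alpha|}\ \text{ for all }\alpha.
\]
\end{itemize}
\end{theorem}

Thus Theorem \ref{thm:main} applies for all $0<\gamma\le1$ in cases (i), (ii), and (iii) with $\ell=4$. This covers every repulsive potential in the Schwartz class. The value $\ell=3$ allows a Coulomb tail with a quadrupole correction, and is enough for $\gamma>\frac35$. Case (ii) includes any finite row of disjoint repulsive radial bumps, between which there are periodic orbits for a whole interval of energies.

The direction of the force matters. We say that $\Phi$ \emph{has a well} $\mathcal W$ in either of the following situations.
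\begin{itemize}
\item[(W1)] $\Phi$ has a limit $\Phi_*$ at infinity, and $\mathcal W=\{H<\Phi_*\}$ is not empty.
\item[(W2)] For some $r_1>0$ one has $\Phi=\phi(|x|)$ with $\phi'\le0$ on $\{|x|\ge r_1\}$, and $\mathcal W=\{|x|<r_1,\ H<\Phi_*\}$ is not empty, where $\Phi_*=\phi(r_1)$.
\end{itemize}

\begin{theorem}\label{thm:unstable}
Suppose that $\Phi$ has a well $\mathcal W$. Let $F_0\ge0$ have positive mass, vanish outside $\mathcal W$ and satisfy $\|wF_0\|_\infty<\infty$. Then either $T_*<\infty$, or $F$ is not essentially bounded on $(0,\infty)\times\R^6$.
\end{theorem}

The mechanism is the one known in physics as evaporative cooling \cite{LRW}. Together, the three theorems give a classification of central forces.

\begin{corollary}\label{cor}
Let $0<\gamma\le1$ and $\Phi=\phi(|x|)$, where $[0,\infty)$ is a finite union of intervals on which $\phi$ is monotone. Then all data $F_0\ge0$ with $\|wF_0\|_\infty$ sufficiently small have global bounded mild solutions if and only if $\phi'\le0$.
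\end{corollary}

\begin{remark}\rm
Theorem \ref{thm:escape} gives only $\kappa\le1$, so the applications do not include $\gamma=0$. We do not claim that the threshold $\frac3{3+\gamma}$ or the rate in \eqref{decay} is optimal, and we do not decide between the two alternatives of Theorem \ref{thm:unstable}.
\end{remark}

The proof of Theorem \ref{thm:main} follows a weighted $L^q_v$ norm $n(t,x)$ of $F$, with $q$ slightly larger than $\frac6{3+\gamma}$. The gain term is bounded pointwise by $n^2$. This leads to a scalar integral inequality for $n$, which \eqref{escape} is strong enough to close. Large amplitudes require an extra step on a compact set of $(t,x)$. There we use the technique of Wang-Wang \cite{WW}, which builds on \cite{DHWY,DW,Kim}: the change of variables $v\mapsto X$ turns smallness in an integral norm into pointwise smallness of velocity averages, and the amplitude is controlled by Gronwall's inequality.

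Section \ref{sec:pre} collects facts on the characteristics and the gain term. Theorems \ref{thm:main} and \ref{thm:escape} are proved in Sections \ref{sec:stab} and \ref{sec:escape}. Theorem \ref{thm:unstable} and Corollary \ref{cor} are proved in Section \ref{sec:unstab}. The local theory is placed in the appendix.

\medskip
\noindent{\bf Notations:} The letters $C,c$ stand for positive constants whose values may change. We write $\|\cdot\|_\infty$ for the supremum over all points, $|S|$ for the measure of a set $S$, and $B_R$ for the closed ball of radius $R$ about the origin.

\section{Preliminaries}\label{sec:pre}

\subsection{Characteristics}
Conservation of $H$ and reversibility give
\begin{equation}\label{speed}
\big||V(\tau)|^2-|v|^2\big|\le4M,\qquad X(-\tau;x,v)=X(\tau;x,-v).
\end{equation}
Hence $||V|-|v||\le2\sqrt M$, and each weight $\la v\ra^ae^{a'|v|}$ changes by a bounded factor along a trajectory. We use this without comment. The virial identity reads
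\begin{equation}\label{virial}
\big(\tfrac12|X|^2\big)''=|V|^2-X\cdot\nabla\Phi(X).
\end{equation}
In particular,
\begin{equation}\label{fast}
\big(\tfrac12|X|^2\big)''\ge1\qquad\text{if }|v|\ge v_*:=(5M+1)^{1/2}.
\end{equation}

The next lemma is a qualitative form of the transversality results of Asano \cite{Asano2} and Kim \cite{Kim}. We include a proof for $C^2$ potentials.

\begin{lemma}\label{lem:change}
Given $L,U,\ve>0$ there is $\delta>0$ with the following property. If $|x|\le L$, and $\Sigma\subset[0,L]\times\R^3$ is a Borel set all of whose time sections have measure at most $\delta$, then
\[
\big|\{(\tau,v)\in[0,L]\times B_U:\ (\tau,X(-\tau;x,v))\in\Sigma\}\big|\le\ve.
\]
\end{lemma}

\begin{proof}
The matrix $J(\tau)=\partial_vX(-\tau;x,v)$ solves $J''=-\nabla^2\Phi\,J$ with $J(0)=0$ and $J'(0)=-I$. It follows that $J^TJ'=(J')^TJ$. Let $\ker J(\tau_0)$ have dimension $k$. By this identity, $J'(\tau_0)$ maps the kernel into the orthogonal complement of the range of $J(\tau_0)$. It is injective on the kernel, by uniqueness for the ODE. In a basis adapted to the kernel we see that $(\tau-\tau_0)^{-k}\det J(\tau)$ has a nonzero limit at $\tau_0$. So the zeros of $\det J$ are isolated.

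Take a continuous nonincreasing $\chi$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. As $\delta_1\downarrow0$, the continuous functions $(x,v)\mapsto\int_0^L\chi(|\det J|/\delta_1)\dd\tau$ decrease to zero. By Dini's theorem they do so uniformly on $B_L\times B_U$. We fix $\delta_1$ so that, for each $x\in B_L$, the pairs $(\tau,v)$ with $|\det J|\le\delta_1$ have measure at most $\ve/2$.

On the remaining set $|J^{-1}|\le C/\delta_1$. Since $J$ is uniformly continuous, $B_U$ can be covered by $N_0$ small convex sets, independent of $(\tau,x)$, such that $v\mapsto X(-\tau;x,v)$ is injective on each one containing a point with $|\det J|>\delta_1$. Changing variables, we find that the remaining pairs contribute at most $LN_0\delta/\delta_1$. This is at most $\ve/2$ for small $\delta$.
\end{proof}

\subsection{Some inequalities}
Put $\xi=v'-v$ and $\eta=u'-v$. Then $\xi\cdot\eta=0$ and $u-v=\xi+\eta$. For $f,g\ge0$, Carleman's representation \cite{Carleman} and \eqref{kernel} give
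\begin{equation}\label{carleman}
Q_+(f,g)(v)\le C\int_{\R^3}\int_{\xi^\perp}(|\xi|+|\eta|)^{\gamma-1}g(v+\xi)f(v+\eta)\,\frac{\dd\eta\dd\xi}{|\xi|}.
\end{equation}
With $\xi=r\omega$ and $\eta=r'\omega'$, the measure becomes $rr'\dd r\dd r'\dd\varpi$, where $\varpi$ is the rotation invariant measure on orthonormal pairs $(\omega,\omega')$. So the right side of \eqref{carleman} is symmetric in $f$ and $g$. Restricting to $|\eta|\le|\xi|$ and integrating in $\eta$, we get
\begin{equation}\label{crude}
Q_+(f,f)(v)\le C\|f\|_{L^\infty}\int_{\R^3}|v-u|^\gamma f(u)\dd u.
\end{equation}

Bounds of $Q_+$ in $L^r$ with $r<\infty$ which gain integrability from $\gamma>0$ are proved in \cite{HJKL}. We need a pointwise one. The polar form of \eqref{carleman} is also used by Zhu \cite{Zhu}, for a different pointwise estimate.

\begin{lemma}\label{lem:gain1}
If $\frac6{3+\gamma}<q<3$ and $f\ge0$, then $Q_+(f,f)(v)\le C\la v\ra^2\|\la\cdot\ra f\|_{L^q}^2$.
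\end{lemma}

\begin{proof}
Let $\mathcal R\varphi(\omega)$ be the integral of $\varphi$ over the great circle $\Sp\cap\omega^\perp$. We first recall the proof of Busemann's inequality \cite{Busemann}
\begin{equation}\label{busemann}
\|\mathcal R\mathbf 1_E\|_{L^3(\Sp)}\le C|E|^{2/3},\qquad E\subset\Sp.
\end{equation}
One has
\[
|E|^2=c\int_{\Sp}\iint_{(E\cap\omega^\perp)^2}|\omega_1\times\omega_2|\dd\omega_1\dd\omega_2\dd\omega.
\]
Indeed, both sides come from rotation invariant measures on pairs $(\omega_1,\omega_2)$, under which the angle of the pair has density proportional to its sine. The inner double integral is at least $c(\mathcal R\mathbf 1_E(\omega))^3$, and \eqref{busemann} follows. As $q>\frac32$, we deduce for $\varphi\ge0$ that
\[
\|\mathcal R\varphi\|_{L^3}\le C\int_0^\infty|\{\varphi>\lambda\}|^{2/3}\dd\lambda\le C\|\varphi\|_{L^q(\Sp)}.
\]
Now take $\varphi(\omega)=\int_0^\infty f(v+r\omega)r^{(1+\gamma)/2}\dd r$. Since $(r+r')^{\gamma-1}\le(rr')^{(\gamma-1)/2}$, \eqref{carleman} yields
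\[
Q_+(f,f)(v)\le C\int_{\Sp}\varphi\,\mathcal R\varphi\dd\omega\le C\|\varphi\|_{L^{3/2}}\|\mathcal R\varphi\|_{L^3}\le C\|\varphi\|_{L^q}^2.
\]
The conditions on $q$ imply $r^{(\gamma-3)/2}\la r\ra^{-1}\in L^{q'}(r^2\dd r)$. H\"older's inequality in $r$ therefore gives $\|\varphi\|_{L^q}\le C\|\la\cdot-v\ra f\|_{L^q}\le C\la v\ra\|\la\cdot\ra f\|_{L^q}$.
\end{proof}

The second bound is linear in the amplitude. It is a version, for exponential weights, of estimates in \cite{Carleman,DW}. Set $\rho[f]=\int_{\R^3}e^{|v|/2}|f|\dd v$.

\begin{lemma}\label{lem:gain2}
Let $W(v)=(a+|v|)^\beta e^{|v|}$ with $a\ge1$ and $\beta\in\{0,5\}$. Then, uniformly in $a$,
\[
\|WQ_+(f,g)\|_\infty\le C\big(\|Wf\|_\infty\,\rho[g]+\|Wg\|_\infty\,\rho[f]\big).
\]
\end{lemma}

\begin{proof}
We may assume $f,g\ge0$. By the symmetry of \eqref{carleman}, two regions need to be considered.

\emph{Case 1.} $|\eta|\le\min\{1,|\xi|\}$. Here $W(v)f(v+\eta)\le C\|Wf\|_\infty$. Integration in $\eta$ leaves the factor $|\xi|^{\gamma-2}\min\{1,|\xi|^2\}\le1$. The contribution to $WQ_+$ is at most $C\|Wf\|_\infty\|g\|_{L^1}$.

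\emph{Case 2.} $|\xi|,|\eta|\ge1$ and $|u'|\ge|v'|$. From $|v|^2\le|u'|^2+|v'|^2$ we obtain
\[
|u'|\ge|v|/\sqrt2,\qquad |u'|\ge d:=\big(|v|-(\sqrt2-1)|v'|\big)_+.
\]
The integral of $e^{-|u'|}$ over the part of a plane where $|u'|\ge d$ is at most $2\pi(1+d)e^{-d}$. The contribution is thus bounded by
\[
C\|Wf\|_\infty\int_{|\xi|\ge1}\la v\ra|\xi|^{\gamma-2}e^{(\sqrt2-1)|v'|}g(v')\dd v'.
\]
Since $\la v\ra\le C\la v'\ra|\xi|$, $\gamma\le1$ and $\sqrt2-1<\frac12$, this is at most $C\|Wf\|_\infty\rho[g]$.
\end{proof}

Finally, we quote a special case of the quantitative Sard theorem.

\begin{lemma}[Yomdin \cite{Yomdin}; see also \cite{YC}]\label{lem:sard}
Let $k\ge4$ be an integer and $K_0\ge1$. There is $C=C(k,K_0)$ such that, whenever $g:B_1\subset\R^3\to\R$ satisfies $\|g\|_{C^k}\le K_0$ and $0<\lambda\le1$, the set $\{g(y):|\nabla g(y)|\le K_0\lambda\}$ can be covered by $C\lambda^{-3/k}$ intervals of length $\lambda$.
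\end{lemma}

\section{Global Stability}\label{sec:stab}

Let the hypotheses of Theorem \ref{thm:main} hold. Choose $q\in(\frac6{3+\gamma},3)$ with $\kappa/q>\sigma$, and then $\sigma_1$ and $p\in(1,2)$ with
\begin{equation}\label{exponents}
\sigma<\sigma_1<\min\Big\{\frac\kappa q,\,2\sigma-\frac12\Big\},\qquad \theta:=p\sigma>\sigma_1+\frac12.
\end{equation}
Note that $\sigma_1<1<\theta$. Put $c_0=\frac{2-p}4$ and
\[
n[f]=\|\la v\ra^3e^{|v|/2}f\|_{L^q_v},\qquad n(t,x)=n[F(t,x,\cdot)].
\]
H\"older's inequality gives $\rho[f]\le Cn[f]$. If $0\le f\le Ae^{-|v|}$, then Lemmas \ref{lem:gain1} and \ref{lem:gain2}, with $|v|\le|v'|+|u'|$, give
\begin{equation}\label{gain}
Q_+(f,f)\le CA\,n[f]\,e^{-|v|},\qquad Q_+(f,f)\le C\,n[f]^2\la v\ra^2e^{-|v|/2}.
\end{equation}
Raising these bounds to the powers $2-p$ and $p-1$ and multiplying, we find
\begin{equation}\label{gainp}
\la v\ra^3e^{|v|/2}Q_+(f,f)\le CA^{2-p}\,n[f]^p\,e^{-c_0|v|}.
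\end{equation}

Let $0\le T\le T_*$. In this section we argue under the \emph{a priori} assumption
\begin{equation}\label{apriori}
n(t,x)\le N\zeta(t,x)^{-\sigma}\qquad\text{for }0\le t<T,\ x\in\R^3,
\end{equation}
where $N$ will be a fixed multiple of $A_0$. Unless stated otherwise, constants do not depend on $A_0$, $N$ or $T$. For all $t\ge0$ define
\begin{equation}\label{FT}
F_T(t,z)=F_0(Z(-t;z))+\int_0^{\min\{t,T\}}Q_+(F,F)(s,Z(s-t;z))\dd s.
\end{equation}
Dropping the loss term in \eqref{mild} shows that $F\le F_T$ for $t<T$.

\subsection{Linear estimate}

\begin{lemma}\label{lem:linear}
For all $t\ge0$ and $x\in\R^3$, with $X(\cdot)=X(\cdot\,;x,v)$,
\[
\big\|e^{-c_0|v|}\la X(-t)\ra^{-5}\big\|_{L^q_v}+\int_0^t\big\|e^{-c_0|v|}\zeta(s,X(s-t))^{-\theta}\big\|_{L^q_v}\dd s\le C\zeta(t,x)^{-\sigma_1}.
\]
\end{lemma}

\begin{proof}
Let $r=|x|$. We apply \eqref{escape} and \eqref{speed} on the shells $U-1\le|v|\le U$ and sum over $U=1,2,\dots$. As $\sigma_1<\kappa/q$, this gives
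\[
\big\|e^{-c_0|v|}\mathbf 1_{\{|X(-\tau)|\le R\}}\big\|_{L^q_v}\le CR^{2\sigma_1}(R+r)^{-\sigma_1}(R+r+\tau)^{-\sigma_1}.
\]
Decompose according to $R/2\le\la X\ra<R$, with $R=2,4,8,\dots$. The first term of the lemma is at most $C\zeta^{-\sigma_1}\sum_RR^{2\sigma_1-5}$. The second is at most
\begin{equation}\label{sumR}
C\sum_RR^{2\sigma_1-\theta}(R+r)^{-\sigma_1}\int_0^t(R+s)^{-\theta}(R+r+t-s)^{-\sigma_1}\dd s.
\end{equation}
The integral is bounded by $CR^{1-\theta}(R+r+t)^{-\sigma_1}$. For $s\le t/2$ this follows from $\theta>1$. For $s\ge t/2$ we use $R+r+t-s\ge\frac{t-s}t(R+r+t)$, $\sigma_1<1$ and $t(R+t)^{-\theta}\le R^{1-\theta}$. Hence \eqref{sumR} is at most $C\zeta^{-\sigma_1}\sum_RR^{1+2\sigma_1-2\theta}$, and the series converges by \eqref{exponents}.
\end{proof}

\subsection{$L^\infty$ estimate}

\begin{lemma}\label{lem:sup}
Let $\alpha=\sigma-\frac12$. Under \eqref{apriori},
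\begin{equation}\label{A1}
\sup_{0\le t<T}\|e^{|v|}F(t)\|_\infty\le A_1:=C(A_0+N^2)\exp\big(CN^{1+1/\alpha}\big).
\end{equation}
\end{lemma}

\begin{proof}
Set $A(t)=\sup_{s\le t}\|e^{|v|}F(s)\|_\infty$, which is finite for $t<T$. If $|v|\le v_*$, the second bound in \eqref{gain} gives
\[
e^{|v|}F(t,x,v)\le CA_0+CN^2\int_0^\infty(1+s)^{-2\sigma}\dd s\le C(A_0+N^2).
\]
If $|v|\ge v_*$, the first bound gives
\[
e^{|v|}F(t,x,v)\le CA_0+CN\int_0^tA(s)(1+s)^{-\alpha}\la X(s-t)\ra^{-1-\alpha}\dd s.
\]
By \eqref{fast}, $|X(\tau)|\ge|\tau-\tau_0|$, where $\tau_0$ minimizes $|X|$. So $\int_\R\la X\ra^{-1-\alpha}\dd\tau\le C$. For every $T_1>0$ we conclude that
\[
A(t)\le C(A_0+N^2)+CN\int_0^{\min\{t,T_1\}}A(s)\dd s+CNT_1^{-\alpha}A(t).
\]
Take $T_1=(2CN)^{1/\alpha}$, absorb the last term, and apply Gronwall's inequality.
\end{proof}

\subsection{Weighted $L^\infty_xL^q_v$ estimate}
By Lemma \ref{lem:linear} there is a constant $C_1$ such that
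\begin{equation}\label{free}
n[F_0(Z(-t;x,\cdot))]\le C_1A_0\zeta(t,x)^{-\sigma}.
\end{equation}
We now fix $N=3C_1A_0$. Then $A_1$ depends only on $A_0$, and $A_1\le CA_0$ if $A_0\le1$.

\begin{lemma}\label{lem:n}
There are $\ve_0>0$ and $m_0=m_0(A_0)>0$ with the following property. If \eqref{apriori} holds, and either $A_0\le\ve_0$ or $\|F_0\|_{L^1}\le m_0$, then
\[
n[F_T(t,x,\cdot)]\le2C_1A_0\zeta(t,x)^{-\sigma}\qquad\text{for all }t\ge0,\ x\in\R^3.
\]
\end{lemma}

\begin{proof}
By \eqref{gainp}, \eqref{A1}, \eqref{free} and Minkowski's inequality,
\[
n[F_T(t,x,\cdot)]\le C_1A_0\zeta^{-\sigma}+C_2A_1^{2-p}I,
\]
where
\[
I=\int_0^{\min\{t,T\}}\big\|e^{-c_0|v|}n(s,X(s-t))^p\big\|_{L^q_v}\dd s.
\]
We have to show that
\begin{equation}\label{goal}
C_2A_1^{2-p}I\le C_1A_0\zeta(t,x)^{-\sigma}.
\end{equation}
Lemma \ref{lem:linear} and \eqref{apriori} give $I\le CN^p\zeta^{-\sigma_1}$. For $A_0\le1$ the left side of \eqref{goal} is therefore at most $CA_0^2\zeta^{-\sigma}$. This settles the case $A_0\le\ve_0$.

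Let $A_0$ be arbitrary. Since $\sigma_1>\sigma$, the same bound on $I$ proves \eqref{goal} where $\zeta(t,x)\ge L$, for some $L=L(A_0)$. In the remaining region $t,|x|\le L$, and it suffices to show that $I\to0$ as $m_0\to0$, uniformly in $t,x,T$ and $F_0$. By Lemma \ref{lem:sup} and the Cauchy-Schwarz inequality, for $s<T$,
\[
n(s,y)^q\le A_1^{q-\frac12}\int\la v\ra^{3q}e^{-\frac{q-1}2|v|}F^{\frac12}\dd v\le CA_1^{q-\frac12}\Big(\int F(s,y,v)\dd v\Big)^{\frac12}.
\]
Mass is conserved. So for $\lambda>0$ all time sections of
\[
\Sigma=\{(\tau,y):\ \tau\ge0,\ 0\le t-\tau<T,\ n(t-\tau,y)>\lambda\}
\]
have measure at most $CA_1^{2q-1}\lambda^{-2q}m_0$. Given $\lambda,U,\ve$, Lemma \ref{lem:change} applies to $\Sigma$ once $m_0$ is small. We split $I$ into the part where $n\le\lambda$, the part where $|v|>U$, and the rest. Using $n\le N$, and H\"older's inequality in $s$ for the last part, we get
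\[
I\le CL\lambda^p+CLN^pe^{-c_0U/2}+N^pL^{1-1/q}\ve^{1/q}.
\]
The right side is as small as we wish for suitable $\lambda,U,\ve$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Let $T\in[0,T_*]$ be the largest time for which \eqref{apriori} holds, and suppose $T<T_*$. By Lemma \ref{lem:gain2}, $wQ_+(F,F)$ is bounded for times near $T$. Together with \eqref{wflow}, this gives $F\le F_T+C'h/w$ for $t\le T+h$ and small $h>0$. Here $C'$ may depend on $F$ and $T$, but not on $h$. Moreover $n[1/w]\le C\la x\ra^{-5}\le C'\zeta^{-\sigma}$ for $t\le T+1$. Lemma \ref{lem:n} then shows that \eqref{apriori} holds on $[0,T+h)$ for small $h$, a contradiction. Hence $T=T_*$. By Lemma \ref{lem:sup} and Theorem \ref{thm:local}, $T_*=\infty$, and \eqref{decay} follows.

It remains to prove convergence. By \eqref{gain},
\[
G(z):=\int_0^\infty Q_+(F,F)(s,Z(s;z))\dd s\le CN^2e^{-|v|/4}\int_0^\infty\zeta(s,X(s;z))^{-2\sigma}\dd s.
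\]
Thus $G$ is bounded, and $G(z)\to0$ as $|z|\to\infty$ by dominated convergence. In \eqref{mild} the gain and loss integrals are monotone in $t$, and the second is at most $F_0+G$. So $F(t,Z(t;z))$ converges for every $z$. These functions are bounded in $L^1$ and are dominated by $F_0+G$, which is bounded and vanishes at infinity. Therefore they converge in $L^r$ for $1<r<\infty$. \qed

\section{Escape Estimates}\label{sec:escape}

We now prove Theorem \ref{thm:escape}. Fix $x,R,U$ and $\tau>0$, write $r=|x|$, and let $S$ be the set on the left side of \eqref{escape}. Constants in this section depend on $\Phi$ and $\kappa$.

\subsection{Symmetric potentials}

\begin{lemma}\label{lem:convex}
Let $Y:[0,\infty)\to\R^d$ solve $Y''=k(s)Y$ with $k\ge0$. Let $e$ be a unit vector orthogonal to $Y(0)$. If $|Y|\le L$ at two times a distance $\tau'$ apart, then $|Y'(0)\cdot e|\le2L/\tau'$.
\end{lemma}

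\begin{proof}
Put $a=|Y'(0)\cdot e|$ and $h=\frac12|Y|^2$. Then $h''\ge|Y'|^2$ and $(|Y'|^2)'=2kh'$. On the initial interval where $h'<0$, which may be empty, we have $|Y|\le|Y(0)|$. There the conservation of $Y\wedge Y'$ gives $|Y'|\ge a$. Afterwards $h'\ge0$, so $|Y'|$ is nondecreasing. Hence $h''\ge a^2$ everywhere. Since $h\ge0$ at the midpoint of the two times, $a^2\tau'^2/8\le L^2/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:escape} {\rm(i)} and {\rm(ii)}]
In case (i) take $Y=X$, and let $e$ be a unit vector orthogonal to $x$. In case (ii) take $Y=(X_1,X_2)$, and let $e$ be a horizontal unit vector orthogonal to $x$. Lemma \ref{lem:convex} applies in both cases. In case (ii) we may assume $\operatorname{supp}\Phi\subset B_R$, after enlarging $R$ by a bounded factor.

If $r\le2R$, then $|v\cdot e|\le4R/\tau$ on $S$. So $|S|\le CU^3R/(R+\tau)$, as required.

Let $r>2R$, and write $v=v_rx/r+v_\perp$ with $v_\perp\perp x$. On $S$ we have
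\begin{equation}\label{cone}
|v_\perp|\le R|v|/r.
\end{equation}
In case (i) this holds because $|X\times V|$ is conserved and $|V(\tau)|\le|v|$. In case (ii) it holds because the trajectory is straight until it meets $B_R$. Thus $|S|\le CU^3R^2/r^2$, which suffices if $\tau\le r$. For $\tau>r$ we must show $|S|\le CU^3R^2/(r\tau)$.

\emph{Case} (i). Fix $v_\perp\ne0$. The radius moves in the strictly decreasing potential $\tilde\phi(y)=\phi(y)+r^2|v_\perp|^2/(2y^2)$, with energy $E=\tilde\phi(r)+\frac12v_r^2$. It spends in $\{y\le r\}$ the total time
\[
\mathcal T(E)=2\int_{\{0<y<r,\ \tilde\phi(y)<E\}}\frac{\dd y}{\sqrt{2(E-\tilde\phi(y))}}.
\]
By Fubini's theorem, the integral of $\mathcal T$ over $\tilde\phi(r)\le E\le\tilde\phi(r)+\frac12U^2$ is at most $2rU$. On $S$ we have $v_r<0$ and $\mathcal T(E)\ge\tau$. Hence $\int\mathbf 1_S|v_r|\dd v_r\le2rU/\tau$. By \eqref{cone}, $|v_r|\ge r|v_\perp|/(2R)$ on $S$, and so
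\[
|S|\le\int_{|v_\perp|\le UR/r}\frac{2R}{r|v_\perp|}\cdot\frac{2rU}\tau\dd v_\perp\le\frac{CU^2R^2}{r\tau}.
\]

\emph{Case} (ii). The velocities with $|v|\le2r/\tau$ contribute at most $C(R/r)^2(r/\tau)^3\le CR^2/(r\tau)$. The others reach $B_R$ by time $\tau/2$, so Lemma \ref{lem:convex} gives $|v\cdot e|\le4R/\tau$. By \eqref{cone} they lie in a box with sides $2U$, $2UR/r$ and $8R/\tau$.
\end{proof}

\subsection{Repulsive potentials without symmetry}
Assume the hypotheses of (iii), and put $L=R+r$. By \eqref{virial}, $h=\frac12|X|^2$ satisfies $h''\ge|V|^2$. In particular $|X|\le L$ on $[0,\tau]$ for $v\in S$. We restrict first the energy and then the direction of such $v$.

\begin{lemma}\label{lem:energy}
For every $0<a<1$, the energies $H(x,v)$, $v\in S$, lie in a set $\mathcal E\subset\R$ with
$|\mathcal E|\le C_aU^2\big(L/(L+\tau)\big)^a$.
\end{lemma}

\begin{proof}
We may assume $\lambda:=L/\tau\le\frac12$. Let $v\in S$. Convexity and $0\le h\le L^2/2$ give $|h'|\le2L^2/\tau$ on $[\frac\tau4,\frac{3\tau}4]$. Hence
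\[
\int_{\tau/4}^{3\tau/4}|V|^2\dd s\le4\lambda^2\tau.
\]
Choose $s_1\in[\frac\tau4,\frac{3\tau}8]$ and $s_2\in[\frac{5\tau}8,\frac{3\tau}4]$ with $|V(s_i)|\le C\lambda$. The field $P(y)=\la y\ra^2\nabla\Phi(y)$ has bounded gradient, and $|P(X)|\le CL$. Integrating
\[
(V\cdot P(X))'=-\la X\ra^2|\nabla\Phi(X)|^2+V\cdot\nabla P(X)V
\]
over $[s_1,s_2]$, we get $\int_{s_1}^{s_2}\la X\ra^2|\nabla\Phi(X)|^2\dd s\le C\lambda^2\tau$. So there is a time at which $|V|+\la X\ra|\nabla\Phi(X)|\le C\lambda$. It follows that $H(x,v)$ is within $C\lambda^2$ of the set
\[
\{\Phi(y):\ \la y\ra|\nabla\Phi(y)|\le C\lambda\}.
\]
The points with $\la y\ra^{-\mu}\le\lambda$ give values in one interval of length $C\lambda$. The other points are covered by $C\log(2/\lambda)$ balls with centres $y_j$ and radii $\la y_j\ra/2$. The functions $y\mapsto\Phi(y_j+\frac12\la y_j\ra y)$ are uniformly bounded in $C^k(B_1)$, so Lemma \ref{lem:sard} applies to each of them. We obtain $|\mathcal E|\le C_k\lambda^{1-3/k}\log(2/\lambda)$, and take $k$ large.
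\end{proof}

\begin{lemma}\label{lem:angle}
If $v\in S$, $v\ne0$ and $R_v=\max\{R,|v|^{-2/\ell}\}$, then $|x\times v|\le CR_v|v|$.
\end{lemma}

\begin{proof}
We may assume $r>R_v$. Let $s_0$ be the first time at which $y=|X|$ equals $R_v$. The oscillation of $\Phi$ on the sphere of radius $r$ is at most $Cr^{-\ell}\le C|v|^2$, and $\Phi$ is nonincreasing along rays. Hence $\Phi(X(s_0))\ge\Phi(x)-C|v|^2$, which gives $|V(s_0)|\le C|v|$. So $\Lambda=|X\times V|$ satisfies $\Lambda(s_0)\le CR_v|v|$. On $[0,s_0]$ we have $y''\ge\Lambda^2/y^3$, and therefore
\[
|(\Lambda^3)'|\le C\Lambda^2y^{-\ell}\le CR_v^{3-\ell}y''.
\]
Since $y'(s_0)-y'(0)\le|v|$ and $R_v^{-\ell}\le|v|^2$, integration gives $\Lambda(0)^3\le C(R_v|v|)^3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:escape} {\rm(iii)}]
In polar coordinates $\dd v=|v|\dd E\dd\omega$, with $|v|=(2(E-\Phi(x)))^{1/2}$. By Lemma \ref{lem:angle}, for a given speed the directions in $S$ have measure at most $CR_v^2/L^2$. Also $R_v^2\le R^2(1+|v|^{-4/\ell})$ and $-\frac13\le1-\frac4\ell\le0$. Thus
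\[
|S|\le C\frac{R^2}{L^2}\int_{\mathcal E\cap(\Phi(x),\infty)}\big(U+|v|^{1-\frac4\ell}\big)\dd E
\le C\frac{R^2}{L^2}\big(U|\mathcal E|+|\mathcal E|^{\frac32-\frac2\ell}\big).
\]
For $\kappa<\frac32-\frac2\ell\le1$, Lemma \ref{lem:energy} bounds this by $CU^3(R/L)^{2\kappa}(L/(L+\tau))^\kappa$, which is \eqref{escape}.
\end{proof}

\section{Instability in a Well}\label{sec:unstab}

We show that a fixed amount of mass stays near the well for all time. If $F$ were bounded, this mass would keep producing fast particles. Those escape, which is incompatible with finite total mass. Constants in this section may depend on $F_0$, but not on time.

\subsection{Lower bound on the local mass}

\begin{lemma}\label{lem:mass}
Under the hypotheses of Theorem \ref{thm:unstable} there are $R,c>0$ such that $\int_{B_R}\int_{\R^3}F(t)\dd v\dd x\ge c$ for all $t<T_*$.
\end{lemma}

\begin{proof}
In case (W1) let $\mathbf u=0$. In case (W2) let $\mathbf u(x)=(2(\Phi_*-\Phi(x)))^{1/2}x/|x|$ for $|x|\ge r_1$, and $\mathbf u=0$ otherwise. Define
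\[
\psi=\Phi_*-H+v\cdot\mathbf u-|\mathbf u|^2=\psi_0(x)-\tfrac12|v-\mathbf u|^2,\qquad \psi_0=\Phi_*-\Phi-\tfrac12|\mathbf u|^2.
\]
The function $\psi_0$ is bounded and tends to $0$ at infinity, and $\psi>0$ on $\mathcal W$.

We claim that $\psi$ is nondecreasing along trajectories. On the open set $\{\mathbf u\ne0\}$ we have $\psi_0=0$, the matrix $\nabla\mathbf u$ is symmetric and nonnegative, and $(\nabla\mathbf u)\mathbf u=-\nabla\Phi$. Hence
\[
\frac{\mathrm d}{\mathrm ds}\psi(Z(s))=(V-\mathbf u)\cdot\nabla\mathbf u\,(V-\mathbf u)\ge0
\]
there. Along a trajectory, $\psi-(\Phi_*-H)$ is continuous, vanishes when $\mathbf u(X)=0$, and is nondecreasing on each interval where $\mathbf u(X)\neq0$. It is therefore nondecreasing on $\R$. As $H$ is constant, the claim follows.

Since $F\ge0$, the product rule along trajectories gives
\[
(\psi F)(t,Z(t;z))\ge(\psi F_0)(z)+\int_0^t(\psi\,Q(F,F))(s,Z(s;z))\dd s.
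\]
We integrate in $z$. The last term drops out, because $\psi(x,\cdot)$ is a collision invariant. Thus $\int\psi_0F(t)\ge\int\psi F(t)\ge\int\psi F_0>0$. The lemma follows from the conservation of mass and the decay of $\psi_0$.
\end{proof}

\subsection{Entropy estimate}
For $f\ge0$ write $\Pi=f(v)f(u)$, $\Pi'=f(v')f(u')$ and
\[
D[f]=\frac14\iiint B\,(\Pi'-\Pi)\log\frac{\Pi'}\Pi\dd\omega\dd u\dd v,\qquad \mathcal D(t)=\int_{\R^3}D[F(t,x,\cdot)]\dd x.
\]
We shall use the elementary inequality
\begin{equation}\label{elem}
(\Pi'-\Pi)^2\le(\Pi'+\Pi)(\Pi'-\Pi)\log(\Pi'/\Pi).
\end{equation}

\begin{lemma}\label{lem:entropy}
Every global mild solution satisfies $\int_0^T\mathcal D(t)\dd t\le C\log(2+T)$.
\end{lemma}

\begin{proof}
For $0<\delta<1$ let $j_\delta(s)=(s+\delta)\log(s+\delta)-\delta\log\delta$. Let $\Pi_\delta,\Pi_\delta'$ be the products formed with $F+\delta$. From \eqref{mild},
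\[
\int j_\delta(F_0)\dd z-\int j_\delta(F(T))\dd z=\frac14\int_0^T\!\!\int\!\!\iiint B\,(\Pi'-\Pi)\log\frac{\Pi'_\delta}{\Pi_\delta}\dd\omega\dd u\dd v\dd x\dd t.
\]
If $\Pi'\ge\Pi$, then $(\Pi'-\Pi)\log(\Pi_\delta'/\Pi_\delta)\ge-\Pi'\log(C_T/\Pi')$, and symmetrically if $\Pi\ge\Pi'$. So the integrand is bounded below by the integrable function $-C_TB(\sqrt\Pi+\sqrt{\Pi'})$. Also $F\log F\le j_\delta(F)\le C_TF$. Fatou's lemma and dominated convergence give
\[
\int_0^T\mathcal D\dd t\le\int F_0\log F_0\dd z-\int F(T)\log F(T)\dd z.
\]
The conservation laws bound $\int\la v\ra^2F$ uniformly in time, and hence $\int\la x\ra F(T)\le C(1+T)$. We finish by using $F\log F\ge-gF-e^{-g}$ with $g=|v|^2+\frac{|x|}{1+T}+3\log(1+T)$.
\end{proof}

The following compactness lemma relies on the classical spreading of the support by collisions \cite{Carleman,PW}.

\begin{lemma}\label{lem:shell}
Given $A,c_1>0$ there is $c_2>0$ such that, if $0\le f\le A$, $\int f\ge c_1$ and $\int\la v\ra^2f\le1/c_1$, then
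\[
D[f]^{1/2}+\int_{v_*\le|v|\le2v_*}f\dd v\ge c_2.
\]
\end{lemma}

\begin{proof}
Otherwise the left side tends to zero along a sequence $f_j$. We may assume $f_j\to f$ weakly-$*$ in $L^\infty$. By tightness $\int f\ge c_1$, while $f=0$ a.e.\ on the shell. By \eqref{elem}, $\iiint B|\Pi_j'-\Pi_j|\to0$. Tensor products pass to the weak-$*$ limit, the collision map preserves measure, and $B>0$ a.e. Hence $\Pi'=\Pi$ a.e.\ for $f$.

It follows that the essential support of $f$ contains, together with any two points, the sphere having them as a diameter. In particular it contains a sphere of some radius $a>0$. The spheres built on pairs of its points cover the concentric ball of radius $\sqrt2a$. By iteration the support is $\R^3$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm:unstable} and Corollary \ref{cor}}
Suppose that $T_*=\infty$ and $F\le A$ a.e. By \eqref{mild}, $F(t)\le A$ a.e.\ for every $t$. Since
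\[
\int F\dd v\le CA^{2/5}\Big(\int|v|^2F\dd v\Big)^{3/5},
\]
the density is bounded in $L^{5/3}_x$. We combine this with Lemma \ref{lem:mass} and the inequalities of H\"older and Chebyshev. For some $c_1>0$ and every $t$, we obtain a subset of $B_R$ of measure at least $c_1$ on which $F(t,x,\cdot)$ satisfies the hypotheses of Lemma \ref{lem:shell}. Consequently,
\begin{equation}\label{Gamma}
\int_\Gamma F(t)\dd z\ge c_3-C\mathcal D(t)^{1/2},\qquad \Gamma=\{|x|\le R,\ v_*\le|v|\le2v_*\},
\end{equation}
with $c_3>0$. By \eqref{fast} there is $\tau_1$ such that trajectories starting in $\Gamma$ stay outside $B_R$ for $|\tau|\ge\tau_1$. So the sets $\Gamma_j=Z(-j\tau_1;\Gamma)$, $j=1,2,\dots$, are pairwise disjoint.

On these trajectories $|V|\le U:=2v_*+2\sqrt M$. By \eqref{crude}, the integrals of the gain and loss terms over $\R^3\times B_U$ are bounded uniformly in time. Then \eqref{elem} and the Cauchy-Schwarz inequality give
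\[
\int_{\R^3\times B_U}|Q(F,F)(t)|\dd z\le C\mathcal D(t)^{1/2}.
\]
From \eqref{mild} and \eqref{Gamma} we get
\[
\int_{\Gamma_j}F(t)\dd z\ge c_3-C\mathcal D(t+j\tau_1)^{1/2}-C\int_t^{t+j\tau_1}\mathcal D(s)^{1/2}\dd s.
\]
Sum over $1\le j\le J$, average over $t\in[0,T]$, and let $T\to\infty$ with $J$ fixed. The terms containing $\mathcal D$ tend to zero by Lemma \ref{lem:entropy}. Hence $\|F_0\|_{L^1}\ge Jc_3$ for every $J$, which is impossible. This proves Theorem \ref{thm:unstable}.

We turn to the corollary. If $\phi'\le0$, Theorems \ref{thm:main} and \ref{thm:escape}(i) apply. Otherwise let $r_1=\sup\{r:\phi'(r)>0\}\in(0,\infty]$. By piecewise monotonicity, $\phi$ is nondecreasing and not constant on some interval $(r_0,r_1)$. So (W1) holds if $r_1=\infty$, and (W2) holds if $r_1<\infty$. Theorem \ref{thm:unstable} then applies to $F_0=\ve w^{-1}\mathbf 1_{\mathcal W}$ for every $\ve>0$. \qed

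\section{Appendix}

The local theory uses the iteration of \cite{DHWY,WW}, with a uniform bound in a strong norm and contraction in a weaker one.

\begin{theorem}[Local Existence]\label{thm:local}
Let $F_0\ge0$ be a Borel function with $\|wF_0\|_\infty<\infty$. Then \eqref{BE} has a unique mild solution on a maximal interval $[0,T_*)$, $T_*>0$. The integrals $\int F\dd z$ and $\int HF\dd z$ are constant in time. If $T_*<\infty$, then $\sup_{t<T_*}\|e^{|v|}F(t)\|_\infty=\infty$.
\end{theorem}

\begin{proof}
Along \eqref{char}, the function $\log(\la X\ra+|V|)$ is Lipschitz with a constant depending only on $M$. Together with \eqref{speed}, this gives
\begin{equation}\label{wflow}
w(Z(\tau;z))\le Ce^{C|\tau|}w(z),\qquad\tau\in\R.
\end{equation}
Set $F^0=0$, and solve along characteristics
\[
\big\{\partial_t+v\cdot\nabla_x-\nabla\Phi\cdot\nabla_v+\nu(F^k)\big\}F^{k+1}=Q_+(F^k,F^k),\qquad F^{k+1}(0)=F_0.
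\]
All iterates are nonnegative. Write $[G]_t=\sup_{s\le t}\|G(s)\|_\infty$. Lemma \ref{lem:gain2} with $W=w(x,\cdot)$ gives, for $t\le1$,
\[
[wF^{k+1}]_t\le C\|wF_0\|_\infty+Ct[wF^k]_t^2.
\]
So $[wF^k]_{T_0}\le2C\|wF_0\|_\infty$ for $T_0=c/(1+\|wF_0\|_\infty)$. The difference $G^k=F^{k+1}-F^k$ solves the same damped transport equation, with zero datum for $k\ge1$ and with source
\[
Q_+(G^{k-1},F^k)+Q_+(F^{k-1},G^{k-1})-\nu(G^{k-1})F^k.
\]
We have $|\nu(G)|\le C\la v\ra\|e^{|v|}G\|_\infty$ and $\la v\ra e^{|v|}\le w$. Lemma \ref{lem:gain2} with $W=e^{|v|}$ then yields
\[
[e^{|v|}G^k]_t\le C\|wF_0\|_\infty\int_0^t[e^{|v|}G^{k-1}]_s\dd s.
\]
Hence $e^{|v|}F^k$ converges uniformly on $[0,T_0]\times\R^6$, and the limit gives a mild solution. The same estimate for the difference of two mild solutions proves uniqueness.

The gain and loss terms are bounded by $C\la v\ra/w$ on compact time intervals. So we may multiply \eqref{mild} by $1$ or $H$ and integrate, which gives the conservation laws.

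Finally, suppose $T_*<\infty$ and $e^{|v|}F\le A$ on $[0,T_*)$. Lemma \ref{lem:gain2} and \eqref{wflow} give
\[
[wF]_t\le C_{T_*}\Big(\|wF_0\|_\infty+A\int_0^t[wF]_s\dd s\Big).
\]
By Gronwall's inequality $wF$ is bounded on $[0,T_*)$. The solution can then be continued past $T_*$, a contradiction.
\end{proof}

\end{document}
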